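# Bi-Lipschitz decomposition by a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bate and Li, in the form stated by Bate, that a Lipschitz map satisfying David's condition decomposes into countably many bi-Lipschitz pieces. The proof uses only the definition of Hausdorff measure and the measurability of Borel sets. It does not require the spaces to be complete.

## 1. Introduction

Fix $s>0$ and write $|A|=\mathcal H^s(A)$ for the Hausdorff outer measure of an arbitrary subset of a metric space. Balls may be taken all open or all closed. Put
$$\Theta^s_*(Y,y)=\liminf_{r\to0}\frac{|B(y,r)|}{(2r)^s}.$$

**Theorem.** *Let $(X,d)$ and $(Y,\rho)$ be metric spaces with $|X|<\infty$, and let $f\colon X\to Y$ be $L$-Lipschitz. Suppose that for $\mathcal H^s$-a.e. $x\in X$ there is $0<\lambda_x\le1$ such that*
$$\limsup_{r\to0}\frac{|B(f(x),\lambda_xr)\setminus f(B(x,r))|}{(2\lambda_xr)^s}<\frac12\,\Theta^s_*(Y,f(x)).\tag{1}$$
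*Then there is a countable Borel decomposition $X=N\cup\bigcup_iX_i$ such that $|N|=0$ and each $f|_{X_i}$ is bi-Lipschitz.*

### Previous proofs

The theorem is a qualitative analogue of results of David [3] and Semmes [6]. A version of it was first proved by Bate and Li [2, Theorem 1.2, (iii)⇒(R)], who adapted the long argument of [6]. The statement above, for complete $X$ and $Y$, is the main theorem of Bate [1]. His proof is the simplest earlier one that I know. It has five parts.

1. The density theorem for Hausdorff measures [4, 2.10.18] shows that (1) passes to Borel subsets, and hence that sets of positive measure have images of positive measure.
2. The coarea inequality [4, 2.10.25] shows that almost every fibre is finite.
3. A Borel selection gives a set of positive measure on which $f$ is injective. Bate uses the Lusin–Novikov theorem, noting that the case needed is elementary.
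4. The constants in (1) are made uniform, and an overlap argument of David turns injectivity into a bi-Lipschitz bound.
5. An exhaustion argument gives the decomposition.

### What is new

We keep the idea of part 4 and replace parts 1, 2, 3 and 5 by one counting inequality, (4) below. Assign to a cover of $X$ the cost $\sum_A|f(A)|$. Wherever $f$ folds two balls onto each other, merging them lowers the cost by a definite amount. The least cost is bounded uniformly in the mesh of the cover, so the savings over all scales have a finite sum. Hence almost every point takes part in a fold at only finitely many dyadic scales.

We never look at the fibres of $f$ or transfer (1) to a subset. No density theorem, Vitali-type covering theorem, selection theorem or integration is used, either by citation or by reproving it. Apart from the definition of $\mathcal H^s$, we need two facts:

- $\mathcal H^s$ is an outer measure for which Borel sets are measurable. That is, $|S|=|S\cap D|+|S\setminus D|$ for every set $S$ and every Borel set $D$.
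- $|f(A)|\le L^s|A|$ for every $A\subset X$, which is immediate from the definition.

The auxiliary sets in the proof need not be measurable. As by-products, the completeness assumption disappears and we obtain an explicit packing bound, (5), for the folds.

### Credit for ideas

The observation that two images must overlap if each fills more than half of the same ball is David's [3]; it is also the Lemma of [1]. Comparing measures of images across scales, and deducing bi-Lipschitz pieces from a packing bound on bad scales, are themes of [3], [5] and [6]. The least cost $v(r)$ used below is the approximating quantity in Carathéodory's construction [4, 2.10.1], applied to the set function $A\mapsto|f(A)|$.

## 2. Proof of the Theorem

### Step 1. Uniform constants

For $\varepsilon\in\{\frac12,\frac13,\dots\}$, let $E_\varepsilon$ be the set of $x\in X$ such that
$$|D\cap f(B(x,r))|\ \ge\ \tfrac12|D|+\varepsilon^{s+1}r^s\tag{2}$$
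for all $0<r<\varepsilon$ and all balls $D=B(z,\varepsilon r)\subset Y$ with $\rho(z,f(x))\le\varepsilon^2r$.

*Every $x$ satisfying (1) lies in some $E_\varepsilon$.* Indeed, (1) gives real numbers $0<a<b$ such that, for all small $t>0$,
$$|B(f(x),t)\setminus f(B(x,t/\lambda_x))|\le at^s\qquad\text{and}\qquad \tfrac12|B(f(x),t)|\ge bt^s.$$
A ball $D$ as above lies between the two balls with centre $f(x)$ and radii $t_\pm=(1\pm\varepsilon)\varepsilon r$. If $\varepsilon$ is small, then $t_+/\lambda_x\le r$, so
$$|D\setminus f(B(x,r))|\le at_+^s\qquad\text{and}\qquad\tfrac12|D|\ge bt_-^s.$$
In particular $|D|\le|f(X)|+at_+^s<\infty$, and
$$|D\cap f(B(x,r))|-\tfrac12|D|\ \ge\ bt_-^s-at_+^s\ =\ \big(b(1-\varepsilon)^s-a(1+\varepsilon)^s\big)(\varepsilon r)^s.$$
The coefficient of $(\varepsilon r)^s$ tends to $b-a>0$ as $\varepsilon\to0$, so it eventually exceeds $\varepsilon$. This gives (2).

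### Step 2. Counting folds

For $r>0$ put
$$v(r)=\inf\Big\{\sum_{A\in\mathcal A}|f(A)|\ :\ \mathcal A\text{ is a countable cover of }X\text{ by sets of diameter}\le r\Big\}.$$
Such covers exist because $|X|<\infty$. Taking closures and removing overlaps turns one into a Borel partition of $X$, so $0\le v(r)\le L^s|X|$.

Fix $\varepsilon$ and put $c=2\varepsilon^{s+1}$. For $0<r<\varepsilon$, let $F_r$ be the set of $x\in E_\varepsilon$ that have a *partner* $y\in E_\varepsilon$, meaning that
$$3r<d(x,y)\le6r\qquad\text{and}\qquad\rho(f(x),f(y))\le\varepsilon^2r.$$
For such a pair, (2) applies to both $x$ and $y$ with the same ball $D=B(f(x),\varepsilon r)$. Let $U\supset B(x,r)$ and $V\supset B(y,r)$ be any subsets of $X$. Splitting $f(U)$ and $f(V)$ along the Borel set $D$ gives
$$|f(U)|+|f(V)|\ \ge\ |f(U)\setminus D|+|f(V)\setminus D|+|D|+cr^s\ \ge\ |f(U\cup V)|+cr^s.\tag{3}$$

*If $x_1,\dots,x_m\in F_r$ have mutual distances greater than $16r$, then*
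$$c\,m\,r^s\ \le\ v(r)-v(16r).\tag{4}$$

To see this, choose partners $y_1,\dots,y_m$ and a cover $\mathcal A$ as in the definition of $v(r)$. The $2m$ points $x_i,y_i$ have mutual distances greater than $3r$. So each member of $\mathcal A$ meets at most one of the $2m$ balls $B(x_i,r)$, $B(y_i,r)$. Let $U_i$ be the union of the members that meet $B(x_i,r)$, and $V_i$ the union of those that meet $B(y_i,r)$.

For each $i$, replace all these members by the single set $U_i\cup V_i$, which has diameter at most $2r+6r+2r\le16r$. By subadditivity and (3), each of the $m$ replacements lowers the cost by at least $cr^s$. Thus $v(16r)+cmr^s\le\sum_{A\in\mathcal A}|f(A)|$, and taking the infimum over $\mathcal A$ gives (4).

### Step 3. Summing over scales

From now on $r$ and $\delta$ range over the powers of $2$ in $(0,\varepsilon)$. By (4), there is a largest number $m_r\ge0$ of points of $F_r$ with mutual distances greater than $16r$. By maximality, $F_r$ is covered by $m_r$ sets of diameter at most $32r$. The right side of (4) telescopes, leaving at most four positive terms, so
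$$\sum_r m_r\,r^s\ \le\ \frac{4L^s|X|}{c}\ <\ \infty.\tag{5}$$

Let $Z_\varepsilon=\bigcap_\delta\bigcup_{r\le\delta}F_r$. For each $\delta$, this set is covered by sets of diameter at most $32\delta$, and the $s$-th powers of their diameters sum to at most $32^s\sum_{r\le\delta}m_rr^s$. By (5), this tends to $0$ with $\delta$. Hence $|Z_\varepsilon|=0$.

The set $E_\varepsilon\setminus Z_\varepsilon$ is the countable union of the sets $G_\delta=E_\varepsilon\setminus\bigcup_{r\le\delta}F_r$. Cut each $G_\delta$ into countably many pieces of diameter at most $\delta$. Given distinct $x,y$ in one piece, choose the power $r$ of $2$ with $3r<d(x,y)\le6r$. Then $r\le\delta$, so $x\notin F_r$, and therefore
$$\rho(f(x),f(y))\ \ge\ \varepsilon^2r\ \ge\ \frac{\varepsilon^2}{6}\,d(x,y).$$
By continuity, $f$ is bi-Lipschitz on the closure of each piece.

Now let $\varepsilon$ vary, and list all these closures as $C_1,C_2,\dots$. They cover almost all of $X$, by Step 1 and because each $Z_\varepsilon$ is null. The Borel sets $X_i=C_i\setminus\bigcup_{j<i}C_j$ and $N=X\setminus\bigcup_iC_i$ form the required decomposition. ∎
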